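\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propo}[thm]{Proposition}

\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Pol}{\mathcal{P}}

\title[A mean convergence theorem]{A mean convergence theorem for Jacobi--Sobolev expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Sobolev orthogonal polynomials, Jacobi weights, Fourier series, mean convergence, almost everywhere convergence}
\subjclass[2020]{Primary: 42C10. Secondary: 42C05, 46E35}

\begin{document}

\begin{abstract}
We study Fourier series in polynomials orthogonal with respect to a Sobolev inner product having a Jacobi weight on each derivative, with no relation assumed among the weights. We find the exact set of $p$ for which the series converge in the associated $L^p$-Sobolev space, for all first order products and for all higher order products with exponents at least $-1/2$. This set may be an open interval, a half-closed interval, or the single point $p=2$. For arbitrary measures on the lower order derivatives, we also obtain a transference theorem and an analogue of Carleson's theorem.
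\end{abstract}

\maketitle

\section{Introduction}
Fix an integer $m\ge 1$ and finite nonnegative Borel measures $\mu_0,\dots,\mu_m$ on $[-1,1]$, with $d\mu_m=w(x)\,dx$, such that
\begin{equation}
\label{eq:prod}
\langle f,g\rangle_S=\sum_{k=0}^m\int_{[-1,1]} f^{(k)}g^{(k)}\,d\mu_k
\end{equation}
is an inner product on the space of polynomials. Let $\{q_n\}_{n\ge0}$ be the corresponding orthonormal polynomials, with $\deg q_n=n$. The partial sums of the Fourier--Sobolev series of a function $f$ are
\[
S_nf=\sum_{j=0}^n\langle f,q_j\rangle_S\,q_j .
\]
Thus $S_n$ is the orthogonal projection onto $\Pol_n$, the polynomials of degree at most $n$. We write $s_n$ for the ordinary orthogonal projection onto $\Pol_n$ in $L^2(w)$.

The product \eqref{eq:prod} will be called \emph{of Jacobi type} if there is a set $\Lambda\subset\{0,\dots,m\}$, containing $0$ and $m$, such that $\mu_k=0$ for $k\notin\Lambda$ and $d\mu_k=w_k(x)\,dx$ for $k\in\Lambda$, where
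\[
w_k(x)=h_k(x)(1-x)^{\alpha_k}(1+x)^{\beta_k},\qquad \alpha_k,\beta_k>-1 .
\]
Here the functions $h_k$ are continuous and strictly positive on $[-1,1]$, and $h_m$ is Lipschitz. In this situation the indices of the weights always run through $\Lambda$, and we abbreviate $\alpha=\alpha_m$ and $\beta=\beta_m$.

For the ordinary sums the problem of mean convergence is classical. By the work of H. Pollard \cite{Pollard}, J. Newman and W. Rudin \cite{NR}, B. Muckenhoupt \cite{Muck}, and V.~M. Badkov \cite{Badkov}, the operators $s_n$ are uniformly bounded on $L^p(w)$, $1<p<\infty$, if and only if
\begin{equation}
\label{eq:pollard}
(\max\{\alpha,\beta\}+1)\left|\frac12-\frac1p\right|<\frac14 .
\end{equation}
The proofs rest on the Christoffel--Darboux formula. Sobolev orthogonal polynomials, which go back to a least squares problem of D.~C. Lewis \cite{Lewis} and to P. Althammer \cite{Alt}, satisfy no such formula in general. In their survey, F. Marcell\'an and Y. Xu \cite[Section 1]{MX} call the convergence of Fourier--Sobolev series ``one of the major open problems'' of the subject.

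Several special cases are understood. \'O. Ciaurri and J. M\'{\i}nguez \cite{CM1} dealt with a Gegenbauer weight together with point masses on the derivative, and A. D\'{\i}az-Gonz\'alez et al. \cite{DMPU} with point masses on the derivatives of order less than $m$ (see also \cite{Xu}). For continuous measures, partial results appear in \cite{FM,MQU1,MQU2}. The closest results to ours are again due to Ciaurri and M\'{\i}nguez. In \cite{CM2} they showed that \eqref{eq:pollard} is the exact range for the weights $w_k=(1-x)^{\alpha_0+k}(1+x)^{\beta_0+k}$, and in \cite{CM3} they treated most of the coherent pairs of Jacobi measures, with $m=1$. In the first case $q_n$ is a multiple of a Jacobi polynomial, and in the second one the $q_n$ are tied to the Jacobi polynomials by a short recurrence.

We use no formula for $q_n$, and this allows us to take unrelated weights. It turns out that a second condition is then needed besides \eqref{eq:pollard}. To state it, for a product of Jacobi type we put
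\[
\sigma=\max_{k<m}\frac{\max\{\alpha-\alpha_k,\beta-\beta_k\}}{m-k}.
\]
For $1<p<\infty$, the space $W^p$ consists of the functions $f\in C^{m-1}(-1,1)$ such that $f^{(m-1)}$ is locally absolutely continuous and
\[
\|f\|_{W^p}:=\Bigg(\sum_{k=0}^m\int|f^{(k)}|^p\,d\mu_k\Bigg)^{1/p}<\infty .
\]
We are interested in the inequality
\begin{equation}
\label{eq:bound}
\|S_nf\|_{W^p}\le C\|f\|_{W^p},\qquad f\in W^p,\quad n\ge0,
\end{equation}
with $C$ independent of $f$ and $n$. It is trivial for $p=2$. Our main result concerns the remaining values.

\begin{thm}
\label{thm:main}
Let \eqref{eq:prod} be of Jacobi type and let $1<p<\infty$, with $p\ne2$.
\begin{enumerate}
\item[i)] If \eqref{eq:bound} holds, then $p$ satisfies \eqref{eq:pollard} and
\begin{equation}
\label{eq:slope}
\sigma\le\min\{p,2\}.
\end{equation}
\item[ii)] Conversely, assume \eqref{eq:pollard} and \eqref{eq:slope}. If $m\ge2$ and $p>2$, assume also that
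\begin{equation}
\label{eq:extra}
-\beta_k-1<(\alpha-\beta)\Big(1-\frac2p\Big)<\alpha_k+1,\qquad k\le m-2 .
\end{equation}
Then \eqref{eq:bound} holds.
\end{enumerate}
\end{thm}

Under \eqref{eq:pollard}, the middle term in \eqref{eq:extra} has modulus less than $1/2$. Hence the only cases that the theorem leaves undecided have $m\ge2$, $p>2$, $\alpha\ne\beta$, and some exponent below $-1/2$. Polynomials are dense in $W^p$ (Lemma \ref{lem:space}), so the Banach--Steinhaus theorem yields the following consequence.

\begin{cor}
\label{cor:conv}
Let \eqref{eq:prod} be of Jacobi type and $1<p<\infty$. Suppose that $m=1$, or that $\alpha=\beta$, or that for each $k\le m-2$ either $\alpha_k,\beta_k\ge-1/2$ or $\alpha_k-\beta_k=\alpha-\beta$. Then $S_nf\to f$ in $W^p$ for every $f\in W^p$ if and only if $p=2$ or $p$ satisfies \eqref{eq:pollard} and \eqref{eq:slope}.

For an arbitrary product of Jacobi type, this convergence takes place for some $p\neq2$ if and only if $\sigma\le2$.
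\end{cor}

The corollary contains the main theorem of \cite{CM2}, where $\sigma=1$ and \eqref{eq:slope} is automatic. In general, the range of convergence need not be open or invariant under conjugation of $p$. For instance, for the product
\[
\int_{-1}^1fg\,dx+\lambda\int_{-1}^1f'g'\,(1-x^2)^{\alpha}\,dx,\qquad\lambda>0,
\]
it is $(4/3,4)$ if $\alpha=0$ (Althammer's polynomials), $[7/4,22/9)$ if $\alpha=7/4$, $[2,12/5)$ if $\alpha=2$, and $\{2\}$ if $\alpha>2$.

In our other two results the measures $\mu_0,\dots,\mu_{m-1}$ are arbitrary. We write $p'=p/(p-1)$. When $w^{1-p'}$ is integrable, the condition $f^{(m)}\in L^p(w)$ forces $f\in C^{m-1}[-1,1]$, so the definition of $W^p$ still makes sense.

\begin{thm}
\label{thm:transfer}
Let $1<p<\infty$ and let $w$ be any integrable weight with $w^{1-p},w^{1-p'}\in L^1(-1,1)$. Then \eqref{eq:bound} holds if and only if the operators $s_n$ are uniformly bounded on $L^p(w)$. In particular, if $w=1$, then \eqref{eq:bound} holds exactly for $4/3<p<4$.
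\end{thm}

\begin{thm}
\label{thm:ae}
Let $w(x)=h(x)(1-x)^\alpha(1+x)^\beta$, with $\alpha,\beta>-1$ and $h$ Lipschitz and strictly positive on $[-1,1]$. If $\sum_n|c_n|^2<\infty$, then $\sum_nc_nq_n^{(m)}(x)$ converges for almost every $x\in(-1,1)$. In particular, $(S_nf)^{(m)}\to f^{(m)}$ almost everywhere for every product of Jacobi type and every $f\in W^2$.
\end{thm}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:transfer}}
We begin by collecting the known results on which we rely. Functions are real valued except in Section \ref{sec:nec}, and constants never depend on the degrees $n$ and $N$.

\begin{thm}[Badkov \cite{Badkov}; see also \cite{Muck}]
\label{thm:badkov}
Let $v(x)=h(x)(1-x)^A(1+x)^B$, with $A,B>-1$ and $h$ Lipschitz and strictly positive on $[-1,1]$. Denote by $p_n^v$ and $s_n^v$ the orthonormal polynomials and the partial sums in $L^2(v)$.
\begin{enumerate}
\item[(a)] For $x\in[-1,1]$,
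\[
|p_n^v(x)|\le C\Big(\sqrt{1-x}+\frac1{n+1}\Big)^{-A-1/2}\Big(\sqrt{1+x}+\frac1{n+1}\Big)^{-B-1/2}.
\]
\item[(b)] If $1<p<\infty$, $|a+(A+1)(\frac12-\frac1p)|<\min\{\frac14,\frac{A+1}2\}$, and $(B+1)|\frac12-\frac1p|<\frac14$, then
\[
\|(1-x)^{-a}s_n^vG\|_{L^p(v)}\le C\|(1-x)^{-a}G\|_{L^p(v)} .
\]
\item[(c)] If $G\in L^2(v)$, then $s_n^vG\to G$ almost everywhere.
\end{enumerate}
\end{thm}

From (a) and the Cauchy--Schwarz inequality, for $Q\in\Pol_N$ and $N\ge1$ we have
\begin{equation}
\label{eq:nik}
|Q(x)|\le CN^{1/2}\Big(\sqrt{1-x}+\frac1N\Big)^{-A-1/2}\Big(\sqrt{1+x}+\frac1N\Big)^{-B-1/2}\|Q\|_{L^2(v)} .
\end{equation}
For the same weights and $1<r<\infty$, Jackson's inequality (see \cite[Chapter 8]{DT}) states that
\begin{equation}
\label{eq:jackson}
\inf_{Q\in\Pol_N}\|\Psi-Q\|_{L^r(v)}\le\frac CN\big\|\sqrt{1-x^2}\,\Psi'\big\|_{L^r(v)},\qquad\Psi\in C^1[-1,1].
\end{equation}
Given a base point $x_0\in[0,1)$ and an integer $d\ge1$, let
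\[
I^dG(x)=\frac1{(d-1)!}\int_{x_0}^x(x-y)^{d-1}G(y)\,dy .
\]
Iterating Hardy's inequality \cite[Theorem 330]{HLP} gives, for $c>-1$ and $1<r<\infty$,
\begin{equation}
\label{eq:hardy}
\int_{x_0}^1|I^dG|^r(1-x)^c\,dx\le C\int_{x_0}^1|G|^r(1-x)^{c+dr}\,dx,
\end{equation}
with $C$ independent of $x_0$. The same holds on $(-1,x_0)$ with $1+x$ in place of $1-x$.

We also need some elementary properties of $W^p$.

\begin{lem}
\label{lem:space}
Let \eqref{eq:prod} be of Jacobi type and $1<p<\infty$. Then $W^p$ is a Banach space in which polynomials are dense, and
\begin{equation}
\label{eq:local}
\sum_{l=0}^{m-1}|f^{(l)}(x_0)|\le C\|f\|_{W^p}.
\end{equation}
If $\sigma\le p$, then also $\|I^mG\|_{W^p}\le C\|G\|_{L^p(w)}$.
\end{lem}

\begin{proof}
The weights $w_0$ and $w_m$ are bounded below on compact subintervals of $(-1,1)$. Thus \eqref{eq:local} and completeness follow from the usual Sobolev inequality. The last assertion follows from \eqref{eq:hardy}.

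For density, take $0<\varepsilon<1/8$ and put $f_\varepsilon(x)=\varepsilon^{-1}\int_{1-2\varepsilon}^{1-\varepsilon}f(tx)\,dt$. Considering separately the cases $1-|y|\ge4\varepsilon$ and $\varepsilon<1-|y|<4\varepsilon$, we see that
\[
\frac1\varepsilon\int_{1-2\varepsilon}^{1-\varepsilon}\mathbf{1}_{\{|y|<t\}}\,w_k(y/t)\,dt\le Cw_k(y).
\]
By Jensen's inequality, the operators $f^{(k)}\mapsto f_\varepsilon^{(k)}$ are therefore uniformly bounded on $L^p(w_k)$. They converge to the identity on continuous functions with compact support, so $f_\varepsilon\to f$ in $W^p$. Moreover, $f_\varepsilon^{(m)}$ is bounded near $\pm1$ and hence belongs to $L^p((1+w)\,dx)$. Approximating it by polynomials in that space and integrating $m$ times, we approximate $f_\varepsilon$ in $W^p$.
\end{proof}

The two theorems will be deduced from three propositions, which are proved in the next sections. The first one provides the necessary conditions. For $1<r<\infty$ we write
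\[
e_{l,r}=\frac{2(\alpha_l+1)}r-l,
\]
and we say that $k\in\Lambda$ is \emph{$(\tau,r)$-dominant} if $k-\tau e_{k,r}>l-\tau e_{l,r}$ for all $l\in\Lambda\setminus\{k\}$.

\begin{propo}
\label{propo:nec}
Let \eqref{eq:prod} be of Jacobi type and suppose that \eqref{eq:bound} holds. If $0<\tau<1$, $j$ is $(\tau,p)$-dominant, and $k$ is $(\tau,2)$-dominant, then $|e_{j,p}-e_{k,2}|<1/2$.
\end{propo}

In the second one, $\mu_0,\dots,\mu_{m-1}$ are arbitrary, $x_0=0$, and $w^{1-p}$ and $w^{1-p'}$ are locally integrable in $(-1,1)$. For $r\in\{p,p'\}$, let $X^r$ be the space of functions $f=P+I^mG$, with $P\in\Pol_{m-1}$ and $G\in L^r(w)$, normed by $\sum_{l=0}^{m-1}|f^{(l)}(0)|+\|G\|_{L^r(w)}$. For $0\le k<m$ and $x\in[-1,1]$, set
\[
\Gamma_{k,r}(x)=1+\left|\int_0^x|x-y|^{(m-k-1)r'}w(y)^{1-r'}\,dy\right|^{1/r'}.
\]
Whenever this number is finite, H\"older's inequality shows that $f^{(k)}(x)=P^{(k)}(x)+I^{m-k}G(x)$ is well defined and
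\begin{equation}
\label{eq:gamma}
|f^{(k)}(x)|\le C\,\Gamma_{k,r}(x)\|f\|_{X^r}.
\end{equation}

\begin{propo}
\label{propo:compact}
Suppose that $\Gamma_{k,p}\Gamma_{k,p'}\in L^1(\mu_k)$ for $0\le k<m$. Then the operators $S_n$ are uniformly bounded on $X^p$ if and only if the operators $s_n$ are uniformly bounded on $L^p(w)$.
\end{propo}

The third one covers, in particular, the case $\sigma=2$, in which the lower order terms of \eqref{eq:prod} are not a compact perturbation of the leading one.

\begin{propo}
\label{propo:large}
Part \textup{ii)} of Theorem \ref{thm:main} holds for $p>2$.
\end{propo}

We now prove Theorem \ref{thm:main}, starting with part i). By the symmetry $x\mapsto-x$, it suffices to obtain the conditions on the exponents $\alpha_k$. Put $\sigma_+=\max_{l<m}(\alpha-\alpha_l)/(m-l)$. Since $e_{m,r}-e_{l,r}=2(\alpha-\alpha_l)/r-(m-l)$, the index $m$ is $(\tau,r)$-dominant if and only if
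\[
\frac1\tau>\frac{2\sigma_+}r-1 .
\]
Proposition \ref{propo:nec} with small $\tau$ thus gives
\begin{equation}
\label{eq:top}
|e_{m,p}-e_{m,2}|=2(\alpha+1)\left|\frac12-\frac1p\right|<\frac12 ,
\end{equation}
as required in \eqref{eq:pollard}. Next, let $r=\min\{p,2\}$ and $\tilde r=\max\{p,2\}$, and suppose that $\sigma_+>r$. We can choose $\tau$ so that
\[
\max\Big\{1,\frac{2\sigma_+}{\tilde r}-1\Big\}<\frac1\tau<\frac{2\sigma_+}r-1
\]
and the numbers $l-\tau e_{l,r}$ are all distinct. Then $m$ is $(\tau,\tilde r)$-dominant, while some $l<m$ is $(\tau,r)$-dominant. The latter implies $e_{m,r}-e_{l,r}>(m-l)/\tau>1$. On the other hand, by \eqref{eq:top} and Proposition \ref{propo:nec}, both $e_{m,r}$ and $e_{l,r}$ are at distance less than $1/2$ from $e_{m,\tilde r}$. This contradiction proves \eqref{eq:slope}.

In part ii) only the case $p<2$ remains. As $\sigma\le p$, Lemma \ref{lem:space} gives $W^p=X^p$ with equivalent norms. Using $|x-y|\le1-y$ for $0\le y\le x<1$, we find that
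\[
\Gamma_{k,r}(x)\le C(1-x)^{-\nu},\quad 0\le x<1,\qquad\text{if }\nu>0\text{ and }\nu\ge\frac{\alpha+1}r-(m-k).
\]
Because $\sigma\le p<p'$, we may take $\nu=(\alpha_k+1)/p$ for $r=p$, and some $\nu<(\alpha_k+1)/p'$ for $r=p'$. The interval $(-1,0]$ is handled in the same way, so $\Gamma_{k,p}\Gamma_{k,p'}\in L^1(w_k)$. Now \eqref{eq:bound} follows from Proposition \ref{propo:compact} and Theorem \ref{thm:badkov}(b) with $a=0$.

Finally, under the hypotheses of Theorem \ref{thm:transfer} the functions $\Gamma_{k,p}$ and $\Gamma_{k,p'}$ are bounded, so $\|f\|_{W^p}\le C\|f\|_{X^p}$. Conversely, if $f=P+I^mG$, then $\|P\|_{W^p}\le\|f\|_{W^p}+C\|G\|_{L^p(w)}\le C\|f\|_{W^p}$, and $\|\cdot\|_{W^p}$ is a norm on the finite dimensional space $\Pol_{m-1}$. Thus the two norms are equivalent, and Theorem \ref{thm:transfer} is a particular case of Proposition \ref{propo:compact}.

\section{Proof of Proposition \ref{propo:nec}}
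\label{sec:nec}
We test $S_n$ on functions of frequency about $n$ located at distance about $n^{-2\tau}$ from $x=1$, and we show that in the limit it acts as the Riesz projection. Rescaling to a Euclidean model is a familiar way of proving divergence of eigenfunction expansions (see \cite{Igari,KST}). In the absence of asymptotics for $q_n$, we identify the limit from orthogonality alone.

In this section functions are complex valued and the second factor in \eqref{eq:prod} is conjugated. Put $\delta=n^{-\tau}$, so that $\delta\to0$ and $n\delta\to\infty$, and let
\[
E_{l,r}=n^l\delta^{e_{l,r}},\qquad E=E_{k,2},\qquad b=e_{k,2}-\tfrac12=\alpha_k+\tfrac12-k .
\]
By hypothesis, $E_{l,p}=o(E_{j,p})$ for $l\ne j$ and $E_{l,2}=o(E)$ for $l\ne k$. The substitution $x=\cos\delta t$, $0<t<1/\delta$, turns $w_l(x)\,dx$ into
\begin{equation}
\label{eq:subs}
\delta^{2\alpha_l+2}\,\tilde h_l(\delta t)\,t^{2\alpha_l+1}\,dt,
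\end{equation}
where $\tilde h_l$ is continuous and strictly positive on $[0,1]$.

Let $\mathcal S_0$ be the space of Schwartz functions on $\mathbb R$ that vanish to infinite order at the origin. Differentiation and multiplication by $|t|^c$ or $(\pm it)^c$ (principal branch, $c\in\mathbb R$) act continuously on it. Fix an even function $\eta\in C_c^\infty(-1,1)$ equal to $1$ near the origin. For $F\in\mathcal S_0$, define $\Phi_nF\in C^\infty[-1,1]$ by
\[
\Phi_nF(\cos\theta)=\eta(\theta)\big(e^{in\theta}F(\theta/\delta)+e^{-in\theta}F(-\theta/\delta)\big),\qquad|\theta|\le\pi .
\]
Differentiating with respect to $x=\cos\theta$, we obtain
\begin{equation}
\label{eq:der}
(\Phi_nF)^{(l)}(\cos\delta t)=\Big(\frac n\delta\Big)^l\big(e^{in\delta t}F_{l,n}(t)+e^{-in\delta t}F_{l,n}(-t)\big),\qquad |t|\le\pi/\delta,
\end{equation}
where the functions $F_{l,n}$, supported in $|t|<1/\delta$, are given by
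\[
F_{0,n}(t)=\eta(\delta t)F(t),\qquad F_{l+1,n}(t)=-\frac\delta{\sin\delta t}\Big(iF_{l,n}(t)+\frac{F_{l,n}'(t)}{n\delta}\Big).
\]
For $|t|<1/\delta$ we can write $\delta/\sin\delta t=\psi(\delta t)/t$, with $\psi\in C_c^\infty(\mathbb R)$ and $\psi(0)=1$. By induction, $F_{l,n}\to(it)^{-l}F$ in $\mathcal S_0$. Hence \eqref{eq:subs} and \eqref{eq:der} give
\begin{equation}
\label{eq:size}
\limsup_{n\to\infty}E_{l,r}^{-1}\|(\Phi_nF)^{(l)}\|_{L^r(w_l)}\le C\big\||t|^{e_{l,r}-1/r}F\big\|_{L^r(\mathbb R)},
\end{equation}
with $C$ independent of $F$.

We write $\widehat F(\xi)=\int_{\mathbb R}F(t)e^{-i\xi t}\,dt$. Let $H^2_+$ and $H^2_-$ be the Hardy spaces of the upper and the lower half-plane, that is, the functions in $L^2(\mathbb R)$ whose Fourier transform is supported in $[0,\infty)$ and in $(-\infty,0]$, respectively. The orthogonal projections onto them are denoted by $\Pi_\pm$.

\begin{lem}
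\label{lem:packets}
Let $F\in\mathcal S_0$.
\begin{enumerate}
\item[(a)] If $F\in H^2_-$, then $\|\Phi_nF-S_n\Phi_nF\|_{W^2}=o(E)$.
\item[(b)] If $t^k|t|^{2b}F\in H^2_+$, then $\|S_n\Phi_nF\|_{W^2}=o(E)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For an integer $\nu>n$,
\[
\int_{-\pi}^\pi\Phi_nF(\cos\theta)e^{-i\nu\theta}\,d\theta=\delta\,\widehat{F_{0,n}}(\delta(\nu-n))+\delta\,\widehat{F_{0,n}}(-\delta(\nu+n)).
\]
We claim that both terms are $O(\nu^{-M})$ for every $M$, uniformly in $n$. For the second one this is because $\delta\nu\ge\nu^{1-\tau}$. For the first one, note that $\widehat F(\delta(\nu-n))=0$, that each Schwartz seminorm of $F_{0,n}-F$ decays faster than any power of $n$, and that $\nu\le(n/\delta)(1+\delta(\nu-n))$. The $l$-th derivative of the Chebyshev polynomial of degree $\nu$ is bounded by $\nu^{2l}$ on $[-1,1]$. Therefore the $n$-th Chebyshev partial sum of $\Phi_nF$ approximates it in $C^m[-1,1]$ faster than any power of $n$. Since $S_n$ gives the best approximation in $W^2$ and $E$ is a power of $n$, (a) follows.

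(b) We have to show that $\langle\Phi_nF,Q\rangle_S=o(E)$ uniformly for $Q\in\Pol_n$ with $\|Q\|_{W^2}=1$. By \eqref{eq:size}, the terms of order $l\neq k$ are $o(E)$. Let
\[
R(t)=\delta^{\alpha_k+1}e^{in\delta t}\,\overline{Q^{(k)}(\cos\delta t)} .
\]
By \eqref{eq:subs}, $\int_{|t|<1/\delta}|R|^2|t|^{2\alpha_k+1}\,dt\le C$, and by \eqref{eq:nik}, $\sup_{\mathbb R}|R|$ is bounded by a fixed power of $n$ times a constant. The term of order $k$, divided by $E$, equals
\begin{multline*}
\int_{|t|<1/\delta}R(t)F_{k,n}(t)\tilde h_k(\delta|t|)|t|^{2\alpha_k+1}\,dt\\
=\tilde h_k(0)\int_{\mathbb R}R(t)(it)^{-k}F(t)|t|^{2\alpha_k+1}\,dt+o(1).
\end{multline*}
Here we have used the Cauchy--Schwarz inequality on $|t|<1/\delta$ and the rapid decay of $F$ on $|t|\ge1/\delta$. The function $(it)^{-k}|t|^{2\alpha_k+1}F=(-it)^k|t|^{2b}F$ is a Schwartz function in $H^2_+$, and $R$ is a linear combination of exponentials $e^{i\xi t}$ with $\xi\ge0$. So the last integral vanishes.
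\end{proof}

\begin{proof}[Proof of Proposition \ref{propo:nec}]
Fix a nonzero function $U\ge0$ in $C_c^\infty(-2,-1)$, and put $F=(it)^{-b}U$ and $g_n=S_n\Phi_nF$. By \eqref{eq:bound} and \eqref{eq:size},
\begin{equation}
\label{eq:gn}
\|g_n^{(j)}\|_{L^p(w_j)}\le CE_{j,p}.
\end{equation}

First we approximate $g_n$ in $W^2$. Given Schwartz functions $V_\pm\in H^2_\pm$ and $\lambda>0$, let
\[
U_\pm(t)=V_\pm(t)\exp\big(-\lambda(\mp it)^{1/2}-\lambda(\mp it)^{-1/2}\big).
\]
For every real $c$, the function $\zeta^c\exp(-\lambda\zeta^{1/2}-\lambda\zeta^{-1/2})$ is bounded and analytic in $\operatorname{Re}\zeta>0$. Hence $(\mp it)^cU_\pm\in\mathcal S_0\cap H^2_\pm$. Also, $U_\pm\to V_\pm$ in $L^2(\mathbb R)$ as $\lambda\to0$. Thus, given $\varepsilon>0$, we can arrange that $\|U_\pm-\Pi_\pm U\|_{L^2(\mathbb R)}<\varepsilon$. The functions $F^-=(it)^{-b}U_-$ and $F^+=(it)^{-b}U_+$ satisfy the hypotheses of parts (a) and (b) of Lemma \ref{lem:packets}, respectively, since $|t|^{2b}(it)^{-b}=(-it)^b$. Applying \eqref{eq:size} to $F-F^+-F^-$, and recalling that $S_n$ is a contraction on $W^2$, we get
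\begin{equation}
\label{eq:approx}
\limsup_{n\to\infty}E^{-1}\|g_n-\Phi_nF^-\|_{W^2}\le C\varepsilon .
\end{equation}

Next we compare the derivatives of orders $j$ and $k$. For $\chi\in C_c^\infty(0,\infty)$, $g\in C^\infty[-1,1]$, and large $n$, put
\[
L_l(g,\chi)=\Big(\frac\delta n\Big)^l\int_0^\infty g^{(l)}(\cos\delta t)e^{-in\delta t}\chi(t)\,dt,\qquad 0\le l\le m .
\]
By \eqref{eq:subs} and H\"older's inequality,
\begin{equation}
\label{eq:L}
|L_l(g,\chi)|\le CE_{l,r}^{-1}\|g^{(l)}\|_{L^r(w_l)}\big\|t^{-(2\alpha_l+1)/r}\chi\big\|_{L^{r'}(0,\infty)},\qquad l\in\Lambda.
\end{equation}
Integration by parts gives $L_{l+1}(g,\chi)=L_l(g,D_n\chi)$, where
\[
D_n\chi(t)=\Big(-i+\frac1{n\delta}\frac d{dt}\Big)\frac{\delta\chi(t)}{\sin\delta t}.
\]
Consequently,
\begin{equation}
\label{eq:jk}
L_k(g_n,D_n^{m-k}\chi)=L_j(g_n,D_n^{m-j}\chi).
\end{equation}
The functions $D_n^d\chi$ are supported in the support of $\chi$ and converge uniformly to $(it)^{-d}\chi$. By \eqref{eq:der} and the Riemann--Lebesgue lemma,
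\[
L_k(\Phi_nF^-,D_n^{m-k}\chi)\longrightarrow\int_0^\infty(it)^{-m-b}\,U_-\,\chi\,dt .
\]
Combining this with \eqref{eq:approx} and \eqref{eq:L} for $r=2$, and letting $\varepsilon\to0$, we see that the left-hand side of \eqref{eq:jk} tends to the same integral with $\Pi_-U$ in place of $U_-$. The right-hand side is estimated by \eqref{eq:gn} and \eqref{eq:L} for $r=p$. We arrive at
\[
\left|\int_0^\infty(it)^{-m-b}\,\Pi_-U\,\chi\,dt\right|\le C\big\|t^{j-m-(2\alpha_j+1)/p}\chi\big\|_{L^{p'}(0,\infty)},
\]
with $C$ independent of $\chi$. By duality, $t^c\,\Pi_-U\in L^p(0,\infty)$, where
\[
c=\frac{2\alpha_j+1}p-j-b=e_{j,p}-e_{k,2}+\frac12-\frac1p .
\]
But for $t>0$ we have
\[
|\Pi_-U(t)|=\frac1{2\pi}\int_{-2}^{-1}\frac{U(y)}{t-y}\,dy\simeq\frac1{1+t}.
\]
Therefore $0<c+1/p<1$, which is the assertion.
\end{proof}

\section{Proof of Proposition \ref{propo:compact}}
We compare \eqref{eq:prod} with the product
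\[
[f,g]=\sum_{l=0}^{m-1}f^{(l)}(0)g^{(l)}(0)+\int_{-1}^1f^{(m)}g^{(m)}w\,dx,
\]
which is of the kind studied in \cite{DMPU,Xu}. The comparison is the standard argument showing that projection methods are stable under compact perturbations (see \cite[Chapter II]{GF}). For $n\ge m$, the orthogonal projection onto $\Pol_n$ with respect to $[\cdot,\cdot]$ is
\[
T_n(P+I^mG)=P+I^m(s_{n-m}G).
\]
Clearly, the $T_n$ are uniformly bounded on $X^p$ if and only if the $s_n$ are uniformly bounded on $L^p(w)$.

\begin{proof}[Proof of Proposition \ref{propo:compact}]
The space $X^p$ is reflexive, polynomials are dense in it, and $[\cdot,\cdot]$ identifies its dual with $X^{p'}$. By \eqref{eq:gamma} and the hypothesis, $\langle\cdot,\cdot\rangle_S$ is bounded on $X^p\times X^{p'}$. So there is an operator $K$ on $X^p$ with $\langle f,g\rangle_S=[f+Kf,g]$, and
\[
\|Kf\|_{X^p}\le C\sum_{k=0}^{m-1}\Big(|f^{(k)}(0)|+\int|f^{(k)}|\,\Gamma_{k,p'}\,d\mu_k\Big).
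\]
If $f_\nu\to0$ weakly in $X^p$, then $f_\nu^{(k)}(x)\to0$ wherever $\Gamma_{k,p}(x)<\infty$, and $|f_\nu^{(k)}|\le C\Gamma_{k,p}$. By dominated convergence, $\|Kf_\nu\|_{X^p}\to0$. Hence $K$ is compact.

If $p\ge2$, then $X^p\subset X^{p'}$, and $f+Kf=0$ implies $\langle f,f\rangle_S=0$. In that case $f^{(m)}=0$, so $f$ is a polynomial and $f=0$. If $p<2$, the same reasoning applies to the adjoint operator. By the Fredholm alternative, $\Id+K$ is invertible.

The function $f-S_nf$ is orthogonal to $\Pol_n$ with respect to \eqref{eq:prod}. This means that $T_n(\Id+K)(\Id-S_n)=0$, or
\[
(\Id+T_nK)S_n=T_n(\Id+K).
\]
Suppose that the $T_n$ are uniformly bounded. Then $T_n\to\Id$ strongly and, $K$ being compact, $\Id+T_nK\to\Id+K$ in norm. So the inverses $(\Id+T_nK)^{-1}$ exist and are uniformly bounded for large $n$, and the $S_n$ are uniformly bounded.

For the converse, write $(\Id+K)^{-1}=\Id+\widetilde K$. The operator $\widetilde K$ is compact and $[f,g]=\langle f+\widetilde Kf,g\rangle_S$, so the argument can be repeated with the two products interchanged.
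\end{proof}

\section{Proof of Proposition \ref{propo:large}}
\label{sec:large}
By symmetry we may assume that $\alpha\ge\beta$. We introduce the parameters
\begin{gather*}
\rho=\frac12-\frac1p,\qquad\gamma=\max\Big\{\beta,\min\{\alpha,1\},-\frac12\Big\},\\
\kappa=2(\gamma+1)\rho,\qquad a=\rho\max\{\alpha-\gamma,0\},
\end{gather*}
and the weight $\omega(x)=(1-x)^{-a}$. They satisfy
\begin{equation}
\label{eq:param}
0<\kappa<\frac12,\qquad0\le a<\frac14,\qquad2a<\alpha_k+1\quad(k\in\Lambda).
\end{equation}
Indeed, the first two relations follow from \eqref{eq:pollard}, as $-1/2\le\gamma\le\max\{\alpha,-1/2\}$. The third one is obvious if $a=0$. If $a>0$, then $\alpha>\gamma\ge1$ and $2a<\alpha-1$, which settles the cases $k\ge m-1$ because $\sigma\le2$. For $k\le m-2$ we use $2a\le2\rho(\alpha-\beta)$ and \eqref{eq:extra}. This is the only place where \eqref{eq:extra} is needed.

From \eqref{eq:hardy}, \eqref{eq:param}, and $\sigma\le2$ we obtain
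\begin{equation}
\label{eq:hardy-w}
\|\omega^{\pm1}I^{m-k}G\|_{L^2(w_k)}\le C\|\omega^{\pm1}G\|_{L^2(w)},\qquad k<m .
\end{equation}
We denote by $(\cdot,\cdot)_w$ the inner product of $L^2(w)$, and we collect the lower order terms near $x=1$ in the form
\[
\mathcal B(G_1,G_2)=\sum_{k<m}\int_{x_0}^1(I^{m-k}G_1)(I^{m-k}G_2)\,w_k\,dx .
\]
The argument requires two lemmas, whose proofs are given in Section \ref{sec:lemmas}.

\begin{lem}
\label{lem:primitive}
Let $2\le r<\infty$, $0<\theta<1/2$, $d\ge1$, and $v(x)=(1-x)^A(1+x)^B$, with $-1<A\le\alpha$ and $-1<B\le\beta$. Let $v^*(x)=(1-x)^{A^*}(1+x)^{B^*}$, where $A^*,B^*>-1$ and
\[
\frac{A^*+1}2+d\ge\frac{A+1}r+\frac\theta2,\qquad\frac{B^*+1}2+d\ge\frac{B+1}r+\frac\theta2 .
\]
If $N\ge1$, $G\in L^r(v)$, and $(G,Q)_w=0$ for all $Q\in\Pol_N$, then
\[
\|I^dG\|_{L^2(v^*)}\le CN^{-\theta}\|G\|_{L^r(v)} .
\]
\end{lem}

\begin{lem}
\label{lem:stable}
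Suppose that $a>0$. The base point $x_0$ can be chosen so that the following holds. If $N\ge1$, $U\in\Pol_N$, and
\[
|(U,Q)_w+\mathcal B(U,Q)|\le M\|\omega^{-1}Q\|_{L^2(w)},\qquad Q\in\Pol_N,
\]
then $\|\omega U\|_{L^2(w)}\le CM$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{propo:large}]
We take $x_0$ as in Lemma \ref{lem:stable} if $a>0$, and $x_0=0$ otherwise. Each $S_n$ is bounded on $W^p$, so we may suppose that $N=n-m\ge1$. Let $\|f\|_{W^p}=1$ and put
\[
G=f^{(m)}-s_Nf^{(m)},\qquad g=I^mG,\qquad u=S_ng .
\]
By Theorem \ref{thm:badkov}(b) and Lemma \ref{lem:space}, $\|G\|_{L^p(w)}\le C$ and $\|g\|_{W^p}\le C$. As $f-g\in\Pol_n$, we have $S_nf=f-g+u$. It is therefore enough to bound $\|u\|_{W^p}$.

We first apply Lemma \ref{lem:primitive} with $r=p$, $\theta=\kappa$, $d=m-k$, $(A,B)=(\alpha,\beta)$, and $(A^*,B^*)=(\alpha_k-2a,\beta_k)$. Its hypotheses hold by \eqref{eq:param} and because, using $\beta\le\gamma\le\max\{\beta,1\}$ and $\sigma\le2$,
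\begin{align*}
\frac{\alpha+1}p+\frac\kappa2+a&\le\frac{\max\{\alpha,\gamma\}+1}2\le\frac{\max\{\alpha,1\}+1}2\le\frac{\alpha_k+1}2+d,\\
\frac{\beta+1}p+\frac\kappa2&\le\frac{\gamma+1}2\le\frac{\max\{\beta,1\}+1}2\le\frac{\beta_k+1}2+d .
\end{align*}
In this way,
\begin{equation}
\label{eq:g-small}
\|\omega g^{(k)}\|_{L^2(w_k)}\le CN^{-\kappa},\qquad k<m .
\end{equation}
Since $G$ is orthogonal to $\Pol_N$ in $L^2(w)$,
\begin{equation}
\label{eq:galerkin}
\langle u,Q\rangle_S=\langle g,Q\rangle_S=\sum_{k<m}\int_{-1}^1g^{(k)}Q^{(k)}w_k\,dx,\qquad Q\in\Pol_n .
\end{equation}
Taking $Q=u$, we get $\|u\|_{W^2}\le CN^{-\kappa}$. Write $u=P+I^mU$, with $P\in\Pol_{m-1}$ and $U=u^{(m)}\in\Pol_N$. By \eqref{eq:local}, the coefficients of $P$ are $O(N^{-\kappa})$.

We claim that
\begin{equation}
\label{eq:U-small}
\|\omega U\|_{L^2(w)}\le CN^{-\kappa}.
\end{equation}
For $a=0$ this has just been shown. For $a>0$, we use \eqref{eq:galerkin} with $I^mQ$, $Q\in\Pol_N$, in place of $Q$. After rearranging, it reads
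\begin{multline*}
(U,Q)_w+\mathcal B(U,Q)=\sum_{k<m}\int_{x_0}^1(g-P)^{(k)}(I^{m-k}Q)\,w_k\,dx\\
+\sum_{k<m}\int_{-1}^{x_0}(g-u)^{(k)}(I^{m-k}Q)\,w_k\,dx .
\end{multline*}
The function $\omega$ belongs to $L^2(w_k)$ by \eqref{eq:param}, and it is bounded on $(-1,x_0)$. Hence \eqref{eq:hardy-w}, \eqref{eq:g-small}, and the bounds for $P$ and $u$ show that the right-hand side has modulus at most $CN^{-\kappa}\|\omega^{-1}Q\|_{L^2(w)}$. Lemma \ref{lem:stable} now gives \eqref{eq:U-small}.

It remains to pass from $L^2$ to $L^p$. We apply \eqref{eq:nik} with $v=\omega^2w$. Let $0\le x<1$ and $\Delta=\sqrt{1-x}+1/N$. Noting that $4a/(p-2)+2a=a/\rho\ge\alpha-\gamma$ and $\gamma\ge-1/2$, we have
\[
(1-x)^{2a/(p-2)}|U(x)|\le CN^{1/2}\Delta^{-\gamma-1/2}\|\omega U\|_{L^2(w)}\le CN^{\gamma+1}\|\omega U\|_{L^2(w)} .
\]
The final bound also holds for $-1<x\le0$, since $\beta\le\gamma$. Therefore
\[
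\int_{-1}^1|U|^pw\,dx\le\sup_{(-1,1)}\big(\omega^{-2}|U|^{p-2}\big)\,\|\omega U\|^2_{L^2(w)}\le CN^{(\gamma+1)(p-2)}\|\omega U\|^p_{L^2(w)} .
\]
As $(\gamma+1)(p-2)=\kappa p$, it follows from \eqref{eq:U-small} that $\|U\|_{L^p(w)}\le C$. By Lemma \ref{lem:space}, $\|u\|_{W^p}\le\|P\|_{W^p}+\|I^mU\|_{W^p}\le C$.
\end{proof}

\section{Proof of Lemmas \ref{lem:primitive} and \ref{lem:stable}}
\label{sec:lemmas}
\begin{proof}[Proof of Lemma \ref{lem:primitive}]
Normalize $\|G\|_{L^r(v)}=1$. The function $\tilde v=w^{r'}v^{1-r'}$ is comparable to a Jacobi weight with exponents at least $\alpha$ and $\beta$. Let $H(x)=\int_{-1}^xGw\,dt$, so that $H(\pm1)=0$. For $\Psi\in C^1[-1,1]$ and $Q\in\Pol_N$,
\[
\left|\int_{-1}^1H\Psi'\,dx\right|=\left|\int_{-1}^1G(\Psi-Q)w\,dx\right|\le\|\Psi-Q\|_{L^{r'}(\tilde v)} .
\]
By \eqref{eq:jackson} and duality,
\begin{equation}
\label{eq:H}
\left\|\frac H{w\sqrt{1-x^2}}\right\|_{L^r(v)}\le\frac CN .
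\end{equation}

Let $0\le x<1$ and $y=1-x$. H\"older's inequality on $(x,1)$ gives
\[
|H(x)|\le Cw(x)y^{1-(A+1)/r}.
\]
If $N\sqrt y\ge1$, we can do better. Put $\ell=\sqrt y/(2N)\le y/2$ and $J=[x,x+\ell]$. The weights are essentially constant on $J$, so \eqref{eq:H} and H\"older's inequality yield
\begin{align*}
|H(x)|&\le\frac1\ell\int_J|H|\,dt+\int_J|G|w\,dt\\
&\le Cw(x)y^{-A/r}\ell^{1/r'}\le Cw(x)y^{1-(A+1)/r}(N\sqrt y)^{-1/r'} .
\end{align*}
Since $1/r'\ge1/2$, in all cases
\[
\frac{|H(x)|}{w(x)}\le CN^{-\vartheta}y^{1-(A+1)/r-\vartheta/2},\qquad0\le\vartheta\le\frac12 .
\]
Now $G=(H/w)'+(H/w)(w'/w)$, and $|w'/w|\le C/(1-x^2)$ almost everywhere because $h_m$ is Lipschitz. Integrating from $x_0$, we obtain the case $d=1$ of the estimate
\begin{equation}
\label{eq:pointwise}
|I^dG(x)|\le CN^{-\vartheta}y^{-\nu},\qquad\text{if }\nu>0\text{ and }\nu+d\ge\frac{A+1}r+\frac\vartheta2 .
\end{equation}
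The general case follows by applying this one with $\nu+d-1$ in place of $\nu$ and integrating $d-1$ more times.

For small $\varepsilon>0$, both choices $\vartheta=\theta\pm2\varepsilon$, $\nu=(A^*+1)/2\pm\varepsilon$ are admissible in \eqref{eq:pointwise}. Taking the better of the two bounds at each point,
\[
\int_0^1|I^dG|^2v^*\,dx\le CN^{-2\theta}\int_0^\infty\min\big\{(N^2y)^{2\varepsilon},(N^2y)^{-2\varepsilon}\big\}\frac{dy}y=CN^{-2\theta}.
\]
The integral over $(-1,0)$ is estimated in the same way, with $y=1+x$. The additional integration over $[0,x_0]$ is harmless, as $|H/w|\le CN^{-\vartheta}$ there.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:stable}]
We first show that, for $x_0$ close enough to $1$,
\begin{equation}
\label{eq:accretive}
\mathcal B(G,\omega^2G)\ge-\frac12\|\omega G\|^2_{L^2(w)},\qquad G\in L^2(\omega^2w).
\end{equation}
Fix $k<m$, and put $d=m-k$ and $c=(\alpha_k+1)/2$, so that $c>a$. As $x\to1$, $w_k(x)=(\lambda_k+o(1))(1-x)^{\alpha_k}$ with $\lambda_k>0$. By the Cauchy--Schwarz inequality, \eqref{eq:hardy}, and $\sigma\le2$,
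\[
\int_{x_0}^1|I^dG|\,|I^d(\omega^2G)|(1-x)^{\alpha_k}\,dx\le C\|\omega G\|^2_{L^2(w)},
\]
with $C$ independent of $x_0$. Thus \eqref{eq:accretive} will follow once we prove that
\[
\mathcal J:=\int_{x_0}^1(I^dG)\,I^d(\omega^2G)\,(1-x)^{\alpha_k}\,dx\ge0,
\]
and for this we may suppose that $G$ is continuous with compact support in $(x_0,1)$.

Let $\mathcal MG(z)=\int_{x_0}^1G(x)(1-x)^{z-1}\,dx$ be the Mellin transform in the variable $1-x$. For $\operatorname{Re}z>0$,
\[
\mathcal M(I^dG)(z)=\frac{\mathcal MG(z+d)}{(z)_d},\qquad(z)_d=z(z+1)\cdots(z+d-1),
\]
and $\mathcal M(\omega^2G)(z)=\mathcal MG(z-2a)$. Parseval's formula, with the first factor on the line $\operatorname{Re}z=c-a$ and the second one on the line $\operatorname{Re}z=c+a$, gives
\[
\mathcal J=\frac1{2\pi}\int_{\mathbb R}\frac{|\mathcal MG(c-a+d+i\xi)|^2}{(c-a+i\xi)_d\,\overline{(c+a+i\xi)_d}}\,d\xi .
\]
For $\xi\ge0$, the argument of the denominator is
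\[
\sum_{l=0}^{d-1}\big(\arg(c+l-a+i\xi)-\arg(c+l+a+i\xi)\big).
\]
The function $t\mapsto\arg(t+i\xi)$ is nonincreasing on $(0,\infty)$ with values in $[0,\pi/2)$, and the intervals $[c+l-a,c+l+a]$ are disjoint subsets of $(0,\infty)$. Hence the sum lies in $[0,\pi/2)$. Changing the sign of $\xi$ conjugates the denominator, so the integrand always has nonnegative real part. This proves $\mathcal J\ge0$, and we fix $x_0$ satisfying \eqref{eq:accretive}.

Now let $U$ be as in the statement. By the Hahn--Banach theorem, the functional $Q\mapsto(U,Q)_w+\mathcal B(U,Q)$ on $\Pol_N$ has an extension to $L^2(\omega^{-2}w)$ of norm at most $M$. By \eqref{eq:hardy-w} and \eqref{eq:accretive}, the bilinear form
\[
(Z,G)\longmapsto(Z,\omega^2G)_w+\mathcal B(Z,\omega^2G)
\]
is bounded and coercive on $L^2(\omega^2w)$. Moreover, $G\mapsto\omega^2G$ maps this space isometrically onto $L^2(\omega^{-2}w)$. The Lax--Milgram lemma therefore provides a function $Z$ with $\|\omega Z\|_{L^2(w)}\le2M$ and
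\[
(Z,Q)_w+\mathcal B(Z,Q)=(U,Q)_w+\mathcal B(U,Q),\qquad Q\in\Pol_N .
\]
Put $Y=Z-s_NZ$ and $R=U-s_NZ\in\Pol_N$. Since $0<a<1/4$ and $\alpha>1$, Theorem \ref{thm:badkov}(b) with $p=2$ gives
\[
\|\omega s_NZ\|_{L^2(w)}+\|\omega Y\|_{L^2(w)}\le CM .
\]
Taking $Q=R$ above and using $(Y,R)_w=0$, we find
\[
\|R\|^2_{L^2(w)}+\mathcal B(R,R)=\mathcal B(Y,R)\le\mathcal B(Y,Y)+\mathcal B(R,R).
\]
We estimate $\mathcal B(Y,Y)$ by Lemma \ref{lem:primitive}, with $r=2$, $\theta=2a$, $d=m-k$, $(A,B)=(\alpha-2a,\beta)$, $A^*=\alpha_k$, and $B^*$ large. The condition on $A^*$ is $\alpha\le\alpha_k+2d$, which holds, and the value of $B^*$ is irrelevant on $(x_0,1)$. The result is
\[
\|R\|_{L^2(w)}\le\mathcal B(Y,Y)^{1/2}\le CN^{-2a}M .
\]

Finally, $\|\omega R\|_{L^2(w)}\le CN^{2a}\|R\|_{L^2(w)}$. Indeed, $\omega\le N^{2a}$ where $1-x\ge N^{-2}$. On the remaining interval $|R|\le CN^{\alpha+1}\|R\|_{L^2(w)}$ by \eqref{eq:nik}, and the integral of $\omega^2w$ is at most $CN^{4a-2\alpha-2}$. We conclude that $\|\omega U\|_{L^2(w)}\le\|\omega R\|_{L^2(w)}+\|\omega s_NZ\|_{L^2(w)}\le CM$.
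\end{proof}

\section{Proof of Theorem \ref{thm:ae}}
Let $u_n=\sum_{j\le n}c_jq_j$. For each $k$, the sequence $u_n^{(k)}$ converges in $L^2(\mu_k)$ to some function $f_k$. The remainders $R_{k,n}=f_k-u_n^{(k)}$ satisfy
\begin{equation}
\label{eq:remainder}
\sum_{k=0}^m\int R_{k,n}Q^{(k)}\,d\mu_k=0,\qquad Q\in\Pol_n .
\end{equation}
We will use this identity to compare $u_n^{(m)}$ with an ordinary partial sum of $f_m$.

Choose a positive integer $M\ge\max\{\alpha,\beta\}+1/2$ and put $v(y)=(1-y^2)^Mw(y)$. By Theorem \ref{thm:badkov}(a), the functions $(1-y^2)^Mp_l^v(y)$ are uniformly bounded on $[-1,1]$. Fix $x\in(-1,1)$. For $L=n-m-2M\ge0$, define
\[
K_n(y)=(1-y^2)^M\sum_{l=0}^Lp_l^v(x)p_l^v(y).
\]
This is a polynomial of degree at most $n-m$ with $\int_{-1}^1K_nw\,dy=1$. The ordinary Christoffel--Darboux formula gives $|K_n(y)|\le C_x/|x-y|$. Since $w$ is integrable and Lipschitz near $x$, the identity
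\[
w(x)\int_{-1}^1K_n(y)\,dy=1+\int_{-1}^1K_n(y)(w(x)-w(y))\,dy
\]
shows that $|\int_{-1}^1K_n\,dy|\le C_x$.

Let $Q_n\in\Pol_n$ be obtained by integrating $K_n$ from $-1$ a total of $m$ times. We write $Q_n^{(m-1)}(y)$ as $\int_{-1}^yK_n$ for $y<x$, and as $\int_{-1}^1K_n-\int_y^1K_n$ for $y>x$. This gives the case $k=m-1$ of
\[
|Q_n^{(k)}(y)|\le C_x\log\frac4{|x-y|},\qquad 0\le k<m,\quad y\in[-1,1],
\]
and the other cases follow by integration. By Fubini's theorem, for almost every $x$ the right-hand side belongs to $L^2(\mu_k)$ for all $k<m$. For such $x$, we take $Q=Q_n$ in \eqref{eq:remainder} and apply the Cauchy--Schwarz inequality to obtain
\[
s_L^vR_{m,n}(x)=\int_{-1}^1R_{m,n}K_nw\,dy\longrightarrow0 .
\]
The difference $s^v_{n-m}R_{m,n}(x)-s^v_LR_{m,n}(x)$ consists of $2M$ terms, each bounded by $C_x\|R_{m,n}\|_{L^2(v)}$, so it tends to zero as well. Because $u_n^{(m)}\in\Pol_{n-m}$, we have shown that
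\[
s^v_{n-m}f_m(x)-u_n^{(m)}(x)=s^v_{n-m}R_{m,n}(x)\longrightarrow0
\]
for almost every $x$. As $f_m\in L^2(w)\subset L^2(v)$, Theorem \ref{thm:badkov}(c) gives $u_n^{(m)}\to f_m$ almost everywhere. For a product of Jacobi type and $c_j=\langle f,q_j\rangle_S$, with $f\in W^2$, we have $f_m=f^{(m)}$ by Lemma \ref{lem:space}. \qed

\end{document}
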